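\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}{\dagger}

\begin{document}

\title{Wigner--Dyson statistics for integrable two--level boson models
with $k<n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ensemble of $n$ bosons in two levels with random $k$--body
interactions has an integrable classical Hamiltonian, and for $k=n$ it
is the GOE or the GUE by construction. We prove that its bulk levels
have Wigner--Dyson statistics with probability one in the whole range
$n-k\le n^{1-\epsilon}$, for every $\epsilon>0$, with or without
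time--reversal symmetry. A single Hamiltonian of large rank $k$ thus
shows these statistics in $k^{1-\epsilon}$ consecutive sectors of the
boson number. For $k<n$ the matrix elements have a singular covariance.
The proof treats the reduced phase space as a two--dimensional
disordered conductor.
\end{abstract}

\maketitle

Bosons in two levels with random $k$--body interactions have long been
used to test the link between level statistics and classical dynamics.
The boson number $n$ is conserved, so the classical Hamiltonian is
integrable for every $k$~\cite{BJL}. At fixed $k$ the ensemble is not
ergodic, and for small $k$ its spectra consist of nearly equidistant
ladders~\cite{Asaga}. Benet, Leyvraz and Seligman~\cite{BLS} observed
that at $k=n$ it coincides with the GOE or GUE, and so obtained
integrable models with Wigner--Dyson statistics. Other examples come
from fitting a Hamiltonian to a given spectrum~\cite{Wu,Crehan}, and
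such statistics were recently found in some sectors of an integrable
spin chain~\cite{Pozsgay}. Hern\'andez--Quiroz and Benet~\cite{HB}
followed the boson model numerically as a function of $k$. For $n=2000$
they found quasi--degenerate doublets up to $k\approx1850$, and GOE
spacings beyond $k\approx1900$. To our knowledge, Wigner--Dyson
statistics have not been proved for any $k<n$, not even for $k=n-1$.

Here we prove them for all $k\ge n-n^{1-\epsilon}$, without altering
the ensemble. The argument of Ref.~\cite{BLS} identifies two ensembles
and applies only at $k=n$. The universality theorems for correlated
matrices of Ref.~\cite{AEK} do not apply either. They need a covariance
that is bounded below, whereas for $k<n$ our Hamiltonians lie in a
proper subspace of matrices. The closest results concern
two--dimensional band matrices~\cite{DYYY,LaiYang}, whose entries are
independent. From that field we take the flow of the resolvent along
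characteristics~\cite{flow} and the passage from equidistribution of
eigenvectors to universality~\cite{XYYY}. Lai and Yang~\cite{LaiYang}
have closed such a flow using products of at most two resolvents, and
matrix concentration was applied to resolvents in Ref.~\cite{BDH}. Our
cells in phase space do not commute, and our main tool is a Riccati
inequality for the commutators of the resolvent with $(n-k)$--body
operators.

We study the Hamiltonian of Ref.~\cite{BLS},
\begin{equation}
\label{ham}
\hat H=\sum_{s,t=0}^k
\frac{v_{st}\,(b_1^\dg)^s(b_2^\dg)^{k-s}\,b_1^t\,b_2^{k-t}}
{[s!\,(k-s)!\,t!\,(k-t)!]^{1/2}},\qquad
\E\,v_{st}v_{s't'}=\delta_{st'}\delta_{ts'}
+\iota\,\delta_{ss'}\delta_{tt'} .
\end{equation}
The matrix $v$ belongs to the GOE ($\beta=1$) or the GUE ($\beta=2$),
and $\iota=2-\beta$. Put $r=n-k$, $N=n+1$, $q=r+1$ and $w=N/q$. Let
$\cH_j$ be the space of $j$ bosons, and let
$J:\cH_n\to\cH_k\otimes\cH_r$ be the inclusion, which is a real matrix
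in the number basis. On $\cH_n$ we have $\hat H=\binom nk w^{1/2}H$,
where
\begin{equation}
H=J^\dg VJ,\qquad V=w^{-1/2}\,v\otimes1 .
\end{equation}
Fix a compact interval $I\subset(-2,2)$ and a smooth function $f\ge0$
of compact support. With $\rho_{\rm sc}(E)=\sqrt{4-E^2}/2\pi$, define
\begin{equation}
X(H)=\frac1{|I|}\int_I e^{-\Tr h_E(H)}\,\dd E,\qquad
h_E(\lambda)=f\bigl(N\rho_{\rm sc}(E)(\lambda-E)\bigr).
\end{equation}
This is the Laplace functional of one unfolded spectrum, seen from a
random energy in $I$. Let $X_\beta$ be its value for the bulk limit of
the GOE or GUE at unit density. Our result is the following.
{\em For all $\epsilon,a,p>0$, all sufficiently large $n$, and every
$k$ with $1\le n-k\le n^{1-\epsilon}$,}
\begin{equation}
\label{main}
\mathbb P\bigl(|X(H)-X_\beta|>a\bigr)\le n^{-p}.
\end{equation}

The proof starts with some inequalities for coherent states and a
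criterion for the local semicircle law. Its central part is a flow
argument leading to the resolvent bounds~(\ref{out}). These imply that
the eigenstates are equidistributed, Eq.~(\ref{que}), which lets us add
a small GOE or GUE matrix without changing the statistics.

We may assume $\epsilon\le1/2$, and we note that $w\ge N^\epsilon/2$.
An event holds with overwhelming probability (w.o.p.) if its complement
has probability smaller than any power of $1/N$. We write $a\lesssim b$
for $a\le Cb$, and $a\prec b$ if $a\le N^cb$ w.o.p.\ for every $c>0$.
All quantities below have polynomial Lipschitz constants in their
continuous parameters, so bounds that hold w.o.p.\ extend to suprema by
a net argument. The operator norm is $\|\cdot\|$ and the
Hilbert--Schmidt norm is $\|\cdot\|_2$.

We identify an operator $Z$ on $\cH_n$ with $JZJ^\dg$ and put
$\Pi=JJ^\dg$. An operator $Q$ on $\cH_r$ acts as $1\otimes Q$, but
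traces and norms of expressions made only of such operators are taken
on $\cH_r$. The Hermitian $Q$ form a real Hilbert space with
$\la Q,Q'\ra=\Tr QQ'$. We write $\Tr_k$ and $\Tr_r$ for the partial
traces, and $Z^\sharp$ for the transpose in the factor $\cH_k$. Then
\begin{equation}
\label{cov}
\E\,VZV=w^{-1}(\Tr_kZ+\iota Z^\sharp),\qquad
\E|\Tr VZ|^2\le2w^{-1}\|\Tr_rZ\|_2^2 .
\end{equation}
We call the two terms of the first formula direct and exchange. For
$Z\ge0$ their sum is at most twice the direct term, because a GOE
matrix is $\sqrt2$ times the real part of a GUE matrix. Finally, for
$Z$ on $\cH_n$ we set $\Phi(Z)=w^{-1}\Tr_kZ$, and we put
$\hat Q=\Pi Q\Pi$ and $TQ=\Phi(\hat Q)$. These maps are positive and,
by Schur's lemma, preserve the identity.

Let us first collect the facts we need about coherent states. For a
unit vector $x\in\mathbb C^2$ let $|x\ra=x^{\otimes j}\in\cH_j$. Let
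$\dd x$ be the uniform probability measure and $\dd\mu=q\,\dd x$. Then
$J|x\ra=|x\ra\otimes|x\ra$, $(j+1)\int|x\ra\la x|\,\dd x=1$, and
$\int|\la x,y\ra|^j\dd y=2/(j+2)$. We often use Bessel's inequality,
$\|\int C_xZ_x\|_2^2\le\|\int C_xC_x^\dg\|\int\|Z_x\|_2^2$. If $Z$ is a
tensor operator of spin $l$ on $\cH_j$, then $Z(x)=\la x|Z|x\ra$ is a
spherical harmonic of degree $l$, and~\cite{Berezin}
\begin{equation}
\label{ber}
(j+1)\int|Z(x)|^2\dd x=\omega_l(j)\|Z\|_2^2,\qquad
\omega_l(j)=\prod_{i=1}^l\frac{j+1-i}{j+1+i}.
\end{equation}
The $\omega_l(j)$ are also the eigenvalues of the kernel
$(j+1)|\la x,y\ra|^{2j}$. They increase with $j$, and convexity of
artanh gives $\omega_l(2r+1)^2\ge\omega_l(r)$ and
$-\log\omega_l(r)\ge l(l+1)/q$. Since $\hat Q(x)=Q(x)$, the eigenvalue
of $T$ at spin $l\le r$ is
$\omega_l(r)/\omega_l(n)\le\omega_l(r)^{1/2}$; compare the expansion of
the second moment in Ref.~\cite{Asaga}. Hence the eigenvalues
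$\gamma_l$ of $\Gamma=T^{-1}-1$ satisfy $\gamma_0=0$ and
\begin{equation}
\label{gap}
\gamma_l\ge\frac{l(l+1)}{2q},\qquad
1-\omega_l(r)\le\frac{2\gamma_l}{1+\gamma_l}.
\end{equation}

For $Z$ on $\cH_n$ let $\|Z\|_{\max}=\sup_{x,y}|\la x|Z|y\ra|$. With
$Q$ Hermitian in the second formula, we have
\begin{equation}
\label{max}
\|\Phi(Z)\|\lesssim\|Z\|_{\max},\qquad
\|[\Phi(Z),Q]\|_2^2\lesssim\|Z\|_{\max}^2\la Q,(1-T)Q\ra,\qquad
\|\hat QZ\|_{\max}\lesssim\|Q\|\,\|Z\|_{\max}.
\end{equation}
Indeed, expanding $Z$ in coherent states writes $\Phi(Z)$ as an
integral of $|x\ra\la y|$ against
$\dd\tilde\mu=qN|\la x,y\ra|^k\dd x\,\dd y$, with a coefficient bounded
by $\|Z\|_{\max}$. Both marginals of $\tilde\mu$ are $\lesssim\mu$,
which gives the first bound. For the second, split $[|x\ra\la y|,Q]$
into $|x\ra\la y|(Q-Q(y))$, $-(Q-Q(x))|x\ra\la y|$ and
$(Q(y)-Q(x))|x\ra\la y|$. If $Q_l$ are the spin components of $Q$, then
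\[
\int\|(Q-Q(x))|x\ra\|^2\dd\mu=\sum_l(1-\omega_l(r))\|Q_l\|_2^2,\qquad
\int|Q(x)-Q(y)|^2\dd\tilde\mu\lesssim
\sum_l(1-\omega_l(\lfloor k/2\rfloor))\|Q_l\|_2^2 ,
\]
and Bessel's inequality and Eq.~(\ref{gap}) apply. The third bound
follows from $|\la x|\hat Q|y\ra|\le\|Q\|\,|\la x,y\ra|^k$.

We next introduce cells in phase space. Let $\nu_x$ count the bosons in
the mode orthogonal to $x$. The cell at $x$ is the operator
$e_x=\exp(-\nu_x/10)$ on $\cH_r$. Time reversal maps it to
$e_{\bar x}$, and we put
$\fb(Z)=\int\|e_{\bar x}Ze_x\|_2^2\,\dd\mu(x)=\fb(Z^\dg)$. For
operators on $\cH_k\otimes\cH_r$ we claim
\begin{subequations}
\label{loc}
\begin{align}
\label{loca}
\|\Tr_kZ\|&\lesssim\sup_x\Tr e_xZe_x &&(0\le Z=\Pi Z\Pi),\\
\label{locb}
\|\Tr_r\Pi Z\|_2^2&\lesssim\int\|e_xZe_x\|_2^2\,\dd\mu ,\\
\label{locc}
\|\Tr_rZ\|+\|Z^\sharp\|&\lesssim\sup_{x,y}\|e_xZe_y\| &&(Z=\Pi Z\Pi),\\
\label{locd}
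\|(\Pi ZO)^\sharp\,\Pi Z'\|_2^2&\lesssim\fb(Z)\sup_x\|e_xZ'\|^2
&&(O=1\text{ or }\Pi).
\end{align}
\end{subequations}
To prove this let $\alpha=r/n$, $K_x=(1\otimes\la x|)J$,
$p_x=\exp(-\alpha\nu_x/6)$ on $\cH_n$, and $U_x=K_xp_x^{-1}$.
Maclaurin's inequality for elementary symmetric polynomials gives
$J^\dg(a^{\nu_x}\otimes b^{\nu_x})J\le[(1-\alpha)a+\alpha b]^{\nu_x}$
for $a,b\ge0$. Since $K_x$ preserves $\nu_x$, $\alpha\to0$ and
$e^{1/5}-1<1/3$, we obtain in turn
\[
U_xU_x^\dg\le e^{-2\alpha\nu_x/3},\qquad
\|e_x^{-1}Jp_x\|\le1,\qquad
\|(U_x^\dg\otimes e_x^{-1})Jp_x^{-1}\|\le1 .
\]
By Schur's lemma $\int U_xU_x^\dg\dd\mu\lesssim1$ and
$\int e_x^2\,\dd\mu\lesssim1$. The middle inequality lets us replace a
left factor $p_xJ^\dg$ by $e_x$ inside either norm. Now
Eq.~(\ref{loca}) follows from Bessel's inequality and
$(1\otimes\la c|)J=\int\la c|x\ra U_xp_x\dd\mu$ for $c\in\cH_r$.
Equation~(\ref{locb}) and the first half of Eq.~(\ref{locc}) follow
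from $\Tr_r\Pi Z=\int U_xp_xJ^\dg Z|x\ra\dd\mu$, where
$|x\ra=e_x|x\ra\in\cH_r$. For the second half, write
$c_x=(1\otimes\la x|)c$ and apply the Schwarz inequality to
\[
\la c,Z^\sharp c'\ra=\iint\bigl\la U_x^\dg\overline{c'_y},\,
p_xJ^\dg ZJp_y\,U_y^\dg\overline{c_x}\bigr\ra\,\dd\mu(x)\dd\mu(y).
\]
Finally, up to a permutation of indices that preserves $\|\cdot\|_2$,
the operator in Eq.~(\ref{locd}) is
\[
\int e_{\bar y}\,(Z'^TJp_{\bar y}\otimes1)\,
\bigl[(U_{\bar y}^\dg\otimes e_{\bar y}^{-1})Jp_{\bar y}^{-1}\bigr]\,
p_{\bar y}J^\dg ZO|y\ra\,\dd\mu(y).
\]
Here $\|Z'^TJp_{\bar y}\|\le\|e_yZ'\|$, and $\Pi|y\ra=Jp_yU_y^\dg$ is
$e_y$ times a contraction. Bessel's inequality for $e_{\bar y}$ gives
the claim.

We now derive the criterion for the local semicircle law. Let $W$ be an
independent GOE or GUE matrix on $\cH_n$, normalized as $H$ is for
$r=0$. Let $M=H+\sqrt sW$ with $0\le s\lesssim N^{-1/2}$, and
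$G=(M-z)^{-1}$. Throughout, $z=E+i\eta$ has $E$ in a fixed compact
subset of $(-2,2)$ and $N^{-1}\le\eta\le1$, and $m$ is the root of
$1+zm+m^2=0$ with $\im m>0$. Suppose that, w.o.p.,
$\|G\|_{\max}\le\xi$ and
$\|K_xG|y\ra\|^2+\|K_xG^\dg|y\ra\|^2\le\zeta$ for all $x,y$, with
deterministic $\xi\ge1$ and $1\le\zeta\le w$. Then
\begin{equation}
\label{static}
\|G-m\|_{\max}\prec\|G-m\|_{\max}^2+\xi^2(\zeta/w+s)^{1/2}.
\end{equation}

To see this, let $\E'$ average over an independent copy $M'$ of $M$.
Put $\cS[Z]=\E'M'ZM'$ and $\Xi=MG+\cS[G]G=1+zG+\cS[G]G$. Gaussian
integration by parts gives, for $\Xi_{xy}=\la x|\Xi|y\ra$,
\[
\E|\Xi_{xy}|^{2p}\le2p\,\E\,|\Xi_{xy}|^{2p-2}
\bigl(|\partial_\Omega\Xi_{xy}|+|\partial_{\Omega^\dg}\Xi_{xy}|\bigr),
\qquad \Omega=\E'\la x|M'G|y\ra M',
\]
where $\partial_\Omega G=-G\Omega G$. The part of $\Omega$ due to $H$
is $\Omega_1+\iota\Omega_1^T$. This operator and the exchange term of
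$\cS$ are given by
\[
\Omega_1|y'\ra=\frac{\la x,y'\ra^k}{w}K_{y'}^\dg K_xG|y\ra,\qquad
\frac1w\la x|Z^\sharp|c\ra=\frac Nw\int\la x,\bar y\ra^k\,
(K_yc)^TK_xZ|y\ra\,\dd y \quad(c\in\cH_n).
\]
The parts due to $W$ are the same expressions with $r=0$, multiplied by
$s$. By Eq.~(\ref{max}), $\|K_xc\|^2\lesssim w\sup_y|\la y|c\ra|^2$.
Therefore $\|\cS[Z]Z'\|_{\max}\lesssim\|Z\|_{\max}\|Z'\|_{\max}$, and
both $\|G\Omega G\|_{\max}$ and $\|G\Omega^\dg G\|_{\max}$ are
$\lesssim\xi^3(\zeta/w+s)$. It follows that
$\|\Xi\|_{\max}\prec\xi^2(\zeta/w+s)^{1/2}$. The same formulas show
that the exchange term and the $W$ term contribute
$O(\zeta/w+s\xi^2)$ to $\cS[G]G$. So $\Delta=G-m$ satisfies
$\Delta-m^2\widehat{\Phi(\Delta)}=\mathcal E$, with
$\|\mathcal E\|_{\max}$ bounded by the right side of
Eq.~(\ref{static}). It remains to bound
$\Phi(\Delta)=(1-m^2T)^{-1}\Phi(\mathcal E)$. As in Ref.~\cite{EYY} we
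write $(1-m^2T)^{-1}=\frac12\sum_j[(1+m^2T)/2]^j$. The $j$th term is a
contraction for the operator norm, and has norm at most $(1-c)^j$ for
$\|\cdot\|_2$, because $0\le T\le1$ and $\im m\gtrsim1$. The sum thus
costs a factor $O(\log N)$, which proves Eq.~(\ref{static}).

We come to the central part of the proof. Fix a small $\kappa>0$,
depending only on $\epsilon$ and the range of $E$, and set
\[
\eta_0=N^{-\kappa}/q,\qquad \delta=N^{-\epsilon/4},\qquad
\theta=\delta^{1/2}.
\]
We write $a\lessapprox b$ for $a\le N^{C\kappa}b$, with $C$ independent
of $\kappa$. We take $\kappa$ so small that each such factor below is
less than $\theta^{-1/8}$. Given $z$ with $\eta\ge\eta_0$, write
$m=\sqrt{t_*}\,m_0$ with $|m_0|=1$; then $1-t_*$ is comparable to
$\eta$. Let $V_t$ be a Brownian motion with $V_1$ distributed as $V$.
For $t\le t_*$ put
\[
u=1-t,\qquad z_t=-m_0^{-1}-tm_0,\qquad
G_t=(J^\dg V_tJ+\sqrt sW-z_t)^{-1}.
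\]
Then $\im z_t=u\im m_0$. Moreover $\sqrt t\,G_t$ has the law of the
resolvent of $H+\sqrt{s/t}\,W$ at $z_t/\sqrt t$, and this point equals
$z$ at $t=t_*$. Until Eq.~(\ref{out}) we write $G$ for $G_t$. It\^o's
formula gives
\begin{equation}
\label{sde}
\dd G=-G\,\dd V\,G+GgG\,\dd t,\qquad
g=\Phi(G)-m_0+\iota w^{-1}G^\sharp .
\end{equation}
For Hermitian $Q$ let $Y_Q=[G,Q]$, and define the quadratic forms
\begin{equation}
A(Q)=\frac{\|Y_Q\|_2^2}{2w},\qquad B(Q)=\frac{\fb(Y_Q)}{2w},\qquad
\tilde A=A-\frac\theta uB,\qquad A^0=\frac1u-\frac1{u+\Gamma}.
\end{equation}
We identify forms with symmetric operators. All four annihilate the
identity, and their inverses are taken on traceless $Q$. In particular
$R^0=(A^0)^{-1}=u+u^2\Gamma^{-1}$. The form $B$ serves to control the
exchange term. We stop the flow when one of the conditions
\begin{equation}
\label{stop}
\|G-m_0\|_{\max}\le\delta,\qquad
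\sup_{x,y}\|e_xGe_y\|\le N^{2\kappa},\qquad
\sup_{x,y}\|e_xGe_y\|_2^2\le N^{2\kappa}w,\qquad
\tilde A\ge\tfrac12A^0
\end{equation}
is about to fail. We shall improve all four, and so show that w.o.p.\
the flow reaches $t_*$. At $t=0$ we have $\|G-m_0\|\lesssim\sqrt s$
w.o.p., and $\|[\Pi,Q]\|_2^2=2w\la Q,(1-T)Q\ra=2wA^0(Q)$. Keeping only
the blocks of $Y_Q$ that are off--diagonal with respect to $\Pi$, and
using $B\lesssim A$, we get $\tilde A\ge(1-C\theta)A^0$. All four
conditions therefore hold strictly at the start.

Several bounds hold up to the stopping time. Let
$\Lambda Q=\Phi(GQG^\dg)$, let $L=(\Lambda+\Lambda^T)/2$, and let
$\Lambda_1=\Phi(GG^\dg)$ be the image of the identity under either map.
From $GG^\dg=G^\dg G=\im G/\im z_t$ and Eqs.~(\ref{max}), (\ref{loc})
and~(\ref{stop}) we obtain, also with $G$ and $G^\dg$ exchanged,
\begin{subequations}
\label{apr}
\begin{gather}
\label{apra}
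\|g\|+\|u\Lambda_1-1\|\lesssim\delta,\qquad \|G\|\lesssim1/u,\qquad
\|e_xGG^\dg e_y\|\lessapprox1/u,\qquad \|e_xG\|_2^2\lesssim w/u,\\
\label{aprb}
\fb(GZ)+\fb(ZG)\lessapprox\|Z\|_2^2/u,\qquad
\|\E\,VGe_x^2G^\dg V\|\lesssim\|\Phi(Ge_x^2G^\dg)\|\lessapprox1,\\
\label{aprc}
\|e_{\bar x}Y_Qe_x\|_2^2\lessapprox
w\,(\|Qe_x\|_2^2+\|Qe_{\bar x}\|_2^2),\qquad\text{hence}\quad
\|B\|\lessapprox1 .
\end{gather}
\end{subequations}
In the flow argument $\E$ averages over a fresh $V$, with $G$ fixed.

Let us compute the drifts $\dot A$ and $\dot B$. The point of working
on $\cH_k\otimes\cH_r$ is that $Q$ commutes with $V$. Thus $Y=Y_Q$
obeys
\begin{equation}
\label{dY}
\dd Y=-(Y\,\dd V\,G+G\,\dd V\,Y)+
\bigl(YgG+GgY+G[\Phi(G),Q]G+\iota w^{-1}GY^\sharp G\bigr)\dd t .
\end{equation}
We have $Y^\sharp=Y_1+Y_2$ with $Y_1=(\Pi Y)^\sharp$ and
$Y_2=((1-\Pi)Y\Pi)^\sharp$. Equation~(\ref{max}), the inequality
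$1-T\le uA^0\le2uA$, and Eq.~(\ref{locd}) with its adjoint give
\begin{equation}
\label{two}
\|[\Phi(G),Q]G\|_2^2\lesssim\delta^2wA(Q),\qquad
\|Y_1G\|_2^2+\|GY_2\|_2^2\lessapprox wB(Q)/u .
\end{equation}
The $\dd t$ term of Eq.~(\ref{dY}) therefore contributes an amount
$\lessapprox\delta(A/u+B/u^2)$, in absolute value, to $\dot A$.

The It\^o term of $\dot A$ is $\E\|[GVG,Q]\|_2^2/2w$. Its exchange part
is
\[
\frac{\iota}{2w^2}\Bigl[\Tr (Y^\dg Y+YY^\dg)(GG^\dg)^\sharp
+2\operatorname{Re}\Tr Y^\dg G(YG^\dg)^\sharp\Bigr].
\]
This is $\lessapprox A(Q)/(wu)$ in absolute value, since
$\|(GG^\dg)^\sharp\|\lessapprox1/u$ by Eq.~(\ref{locc}), and
$\|(GY^\dg)^\sharp G^\dg\|_2\lessapprox\|Y\|_2/u$ by Eqs.~(\ref{locd})
and~(\ref{aprb}). The direct part equals
$\Tr(Q^2L\Lambda_1)-\la\Lambda^TQ,\Lambda Q\ra$, and
$\la\Lambda^TQ,\Lambda Q\ra\le\|LQ\|_2^2$. Now
$AQ=\frac12(\Lambda_1Q+Q\Lambda_1)-LQ$. Since $L$ is completely
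positive, the operator
$\mathcal C=L(Q^2)-Q(LQ)-(LQ)Q+Q\Lambda_1Q$ is positive, and its trace
is $2A(Q)$. Expanding both sides verifies the identity in
\[
\Tr(Q^2L\Lambda_1)-\|LQ\|_2^2
=\Tr\Lambda_1\mathcal C-\|AQ\|_2^2+\tfrac14\|[\Lambda_1,Q]\|_2^2
\ge\frac{2-C\delta}{u}A(Q)-\|AQ\|_2^2 .
\]
For $\dot B$, Eq.~(\ref{aprb}) gives
$\E\,\fb(YVG+GVY)\lessapprox wA(Q)$. By Eqs.~(\ref{aprb})
and~(\ref{two}), the $\dd t$ term of Eq.~(\ref{dY}) has
$\fb\lessapprox\delta^2w(A/u+B/u^2)$. Altogether
\begin{equation}
\label{drift}
\dot A\ge\frac2uA-A^2-N^{C\kappa}\delta\Bigl(\frac Au+\frac B{u^2}\Bigr),
\qquad \dot B\lessapprox A+\frac\delta uB .
\end{equation}
Without the error term, the first relation holds with equality for
$A^0$.

To estimate the noise we use two families of Hermitian operators $Q_j$.
The first is $\sqrt u$ times an orthonormal basis. The second consists
of $u\gamma_l^{-1/2}$ times an orthonormal basis of spin $l$, for
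$1\le l\le r$. Together they satisfy
$\sum_j\la Q,Q_j\ra^2=\la Q,R^0Q\ra$ for traceless $Q$. The first
family has $\sum_jQ_jZQ_j=u\Tr_rZ$. By Schur's lemma and
Eq.~(\ref{gap}), the second has
\begin{equation}
\label{res}
\sum_jQ_j^2=u^2\sum_{l=1}^r\frac{2l+1}{q\gamma_l}\lesssim u^2\log N .
\end{equation}
With Eq.~(\ref{locc}) we conclude that, summing over both families,
\begin{equation}
\label{key}
\Bigl\|\sum_jQ_jG'^\dg e_x^2G'Q_j\Bigr\|\lessapprox u
\qquad\text{for } G'=G,\ G^\dg,\ \im G .
\end{equation}
Equations~(\ref{cov}), (\ref{locb}) and~(\ref{key}) now give, for any
operators $Z$ and $Z_j$,
\begin{subequations}
\begin{align}
\label{na}
\sum_j\E|\Tr VGQ_jZG|^2&\lessapprox\frac uw\|ZG\|_2^2,\qquad
\sum_j\E|\Tr VGZQ_jG|^2\lessapprox\frac uw\|GZ\|_2^2,\\
\label{nb}
\sum_j\E|\Tr Z_j^\dg(YVG+GVY)|^2&\lesssim A(Q)\,\sup_x
\Bigl\|\sum_j\bigl(Z_jG^\dg e_x^2GZ_j^\dg
+Z_j^\dg Ge_x^2G^\dg Z_j\bigr)\Bigr\| .
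\end{align}
\end{subequations}
Let $v_A(Q)$ be the sum over $j$ of the rates of quadratic variation of
$\la Q,AQ_j\ra$, with $Q_j$ frozen, and define $v_B$ likewise. The
increment of $\la Q,AQ_j\ra$ comes either from $Y_{Q_j}$ or from $Y$.
In the first case use Eq.~(\ref{na}) with $Z=Y^\dg$. In the second use
Eq.~(\ref{nb}) with $Z_j=GQ_j-Q_jG$, for which the supremum is
$\lessapprox1/u$ by Eq.~(\ref{key}). This gives
$v_A\lessapprox A/(w^2u)$.

For $v_B$, put $\fB Z=\int e_{\bar x}^2Ze_x^2\,\dd\mu$, so that
$\fb(Z)=\Tr Z^\dg\fB Z$. In the first case take $Z=(\fB Y)^\dg$. The
dual form of Eq.~(\ref{aprb}) gives
$\|ZG\|_2^2+\|GZ\|_2^2\lessapprox\fb(Y)/u$, so the contribution is
$\lessapprox B/w^2$. In the second case take $Z_j=\fB Y_{Q_j}$. For the
first family,
$\sum_j(\operatorname{Re}\Tr Z_j^\dg Z)^2\le2uw\|B\|\fb(Z)$, and
$Z=YVG+GVY$ yields a contribution $\lessapprox uA$. For the second
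family we bound the norm in Eq.~(\ref{nb}) by the trace. Bessel's
inequality and Eqs.~(\ref{apr}) and~(\ref{res}) give
\[
\sum_j\|Z_jG^\dg e_x\|_2^2\lesssim
\int\sum_j\|e_{\bar y}Y_{Q_j}e_y\|_2^2\,\|e_yG^\dg e_x\|_2^2\,\dd\mu(y)
\lessapprox wu^2\cdot\frac wu ,
\]
and the same for $Z_j^\dg Ge_x$. This contribution is again
$\lessapprox uA$. Hence $v_B\lessapprox uA+B$.

We can now improve the last condition in Eq.~(\ref{stop}). Let $\cM$ be
the martingale part of $\tilde A$, and let
$\cD=\frac\theta2(A/u+B/u^2)$. Insert $A=\tilde A+\theta B/u$ in
Eq.~(\ref{drift}), and use $\|B\|\lessapprox1$ in
$A^2\le(1+\sqrt\theta)\tilde A^2+2\theta^{3/2}B^2/u^2$. The term $2A/u$
supplies $2\theta B/u^2$, of which the time derivative of $\theta/u$
removes only half. The other half absorbs the errors proportional to
$B$, and we find
\begin{equation}
\label{ric}
\dd\tilde A\ge\Bigl[\frac{2-\sqrt\theta}u\tilde A
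-(1+\sqrt\theta)\tilde A^2+\cD\Bigr]\dd t+\dd\cM,\qquad
\dd\cM\,R^0\,\dd\cM\le\sqrt\theta\,\cD\,\dd t .
\end{equation}
This Riccati inequality becomes linear for $R=\tilde A^{-1}\le2R^0$.
With $\tilde R=R/u^2$ and $\tilde R^0=u^{-1}+\Gamma^{-1}$, It\^o's
formula gives
\begin{equation}
\label{lin}
\dd\tilde R\le\Bigl[\frac{\sqrt\theta}u\tilde R+\frac{1+\sqrt\theta}{u^2}
-\frac{R\cD R}{2u^2}\Bigr]\dd t-\frac{R\,\dd\cM\,R}{u^2}.
\end{equation}

We use the matrix form of Freedman's inequality~\cite{Tropp}. Let
$\mathcal N$ be a continuous Hermitian martingale of polynomial
dimension, with $\mathcal N_0=0$ and
$[\mathcal N]=\int(\dd\mathcal N)^2$. Then
$\Tr\exp(\lambda\mathcal N-\lambda^2[\mathcal N]/2)$ is a
supermartingale, by It\^o's formula and
$\Tr e^{cZ}Z'e^{(1-c)Z}Z'\le\Tr e^ZZ'^2$ for Hermitian $Z,Z'$ and
$0\le c\le1$. Hence, w.o.p.\ and for all $t$,
\begin{equation}
\label{free}
\mathcal N_t\le\frac\lambda2[\mathcal N]_t+\frac{\log^2N}\lambda,\qquad
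\|\mathcal N_t\|\lesssim\|[\mathcal N]_t\|^{1/2}\log N+N^{-10}.
\end{equation}
The second bound follows from the first on taking dyadic $\lambda$, and
extends to non--Hermitian martingales by the usual $2\times2$ dilation.
Fix $t'$ on a dyadic grid in $u$, and for $t\le t'$ multiply
Eq.~(\ref{lin}) on both sides by $(\tilde R^0_{t'})^{-1/2}$. Since
$\tilde R^0$ increases with time,
$R(\tilde R^0_{t'})^{-1}R\le4u^2R^0$. By Eq.~(\ref{ric}), the term
$R\cD R/2u^2$ then dominates $\frac\lambda2\dd[\mathcal N]/\dd t$ for
$\lambda=1/(4\sqrt\theta)$. Integration gives
$\tilde R\le(1+C\sqrt\theta\log^2N)\tilde R^0$. Consequently, w.o.p.,
\begin{equation}
\label{L}
A\ge\tilde A\ge(1-\theta^{1/3})A^0,\qquad
L\le\frac1{u+\Gamma}+\frac{C\theta^{1/3}}u .
\end{equation}

Next we pass from forms to single cells by Nash's
argument~\cite{Nash}. Let $F_x$ be the operator $\widehat{|x\ra\la x|}$
on $\cH_n$, formed with $2r+1$ in place of $r$. Then
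$0\le F_x\le\Pi e_x^2\Pi$ and $\Tr F_x=w/2$. Let $P$ be $e_x^2$ or
$F_x$, and put $\pi_P=w^{-1}\Tr\Pi P\lesssim1$. The operator
$\psi=\Phi(GPG^\dg)$ is positive, with $\|\psi\|\lessapprox1$. By
Eq.~(\ref{max}), used with $r$ or $2r+1$, we have
$\Tr\psi=(\pi_P+O(\delta))/u$. Let $\psi^\circ$ be its traceless part
and $\sigma=\|\psi^\circ\|_2^2\lessapprox1/u$.

The direct It\^o term of $\dd\psi$ is $\Lambda\psi\,\dd t$. It
contributes $2\la\psi^\circ,L\psi^\circ\ra+O(\delta/qu^3)$ to the drift
of $\sigma$. By Eq.~(\ref{gap}) there are $O(qu)$ traceless modes with
$\gamma_l\le4u$. For an orthonormal basis $Q_a$ of these,
$\sum_aQ_a^2\lesssim u$, and so
$\sum_a(\Tr Q_a\psi)^2\le\Tr\psi\,\sum_a\Tr\psi Q_a^2\lesssim1/u$.
Equation~(\ref{L}) then gives
$\la\psi^\circ,L\psi^\circ\ra\le C/u^2+\sigma/4u$. The other terms are
small. Those containing $g$ contribute
$\lesssim\|\psi\|\,\|Gg\|\Tr\psi\lessapprox\delta/u^2$. The exchange
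term contributes $\lessapprox1/(wu^2)$, since
$\|(GPG^\dg)^\sharp\|\lessapprox1$ and $G^\dg\psi^\circ G$ has trace
norm $\lesssim w/u^2$. By Eq.~(\ref{na}), the quadratic variation of
$\psi$ in $\|\cdot\|_2$ has rate
$\lessapprox w^{-3}\|GPG^\dg\|_2^2\lessapprox(wu)^{-2}$. Thus
$\sqrt u\,\sigma$ has drift at most $Cu^{-3/2}$, and its quadratic
variation has rate $\lessapprox(wu)^{-2}$. By Eq.~(\ref{free}),
$\sigma\lesssim1/u$ w.o.p. The same holds for $\psi'=\Phi(G^\dg P'G)$,
where $P'$ is a second operator of the same kind.

Now consider $\ell=w^{-1}\Tr GPG^\dg P'$. Its direct It\^o term is
$\Tr\psi\psi'=\pi_P\pi_{P'}/qu^2+O(1/u)$. The terms with $g$ are
bounded by products of the form
$w^{-1}\|g\|\,\|e_xG\|\,\|Ge_y\|_2\,\|e_yG^\dg e_x\|_2
\lessapprox\delta/u$. The exchange term is $\lessapprox1/(wu)$, and by
Eq.~(\ref{locb}) the rate of quadratic variation is
$\lessapprox1/(w^2u)$. Hence, w.o.p.,
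\begin{equation}
\label{loop}
w^{-1}\Tr GPG^\dg P'=\frac{\pi_P\pi_{P'}}{qu}+O(\log N).
\end{equation}
As $qu\gtrsim N^{-\kappa}$, this improves the third condition in
Eq.~(\ref{stop}).

For the second condition, let $\varrho_t$ be the supremum of
$\|e_xGe_y\|$ over $x,y$ and times up to $t$. The drift of $e_xGe_y$
has norm $\lessapprox\delta/u$. By Eqs.~(\ref{loca}) and~(\ref{loop}),
its two matrix quadratic variations grow at a rate
$\lesssim(\log N+1/qu)\varrho_t/u$. Equation~(\ref{free}) gives
$\varrho_t\lesssim1+[\varrho_t(1+1/qu)]^{1/2}\log^2N$. So
$\varrho_t\lesssim(1+1/qu)\log^4N$, which is the required improvement.

For the first condition, divide the flow at the times $t_j$ at which
$u=N^{-j\kappa}$. Their number is bounded. Suppose that the flow
reaches $t_j$ w.o.p. Then $\|G-m_0\|_{\max}\lessapprox N^{-\epsilon/2}$
at that time. This is clear for $j=0$, and for $j\ge1$ it follows from
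Eq.~(\ref{static}) with $\xi=2$ and $\zeta\lessapprox1$. By
Eq.~(\ref{sde}), an entry $\la x|G|y\ra$ has drift at most
$C(\|G-m_0\|_{\max}+N^{2\kappa}/w)/u$ in modulus, and by
Eq.~(\ref{loca}) its quadratic variation has rate $\lessapprox1/(wu)$.
Gronwall's inequality loses a factor $N^{C\kappa}$ between $t_j$ and
$t_{j+1}$. So $\|G-m_0\|_{\max}\lessapprox N^{-\epsilon/2}$ on that
interval, which is much smaller than $\delta$. The flow therefore
reaches $t_{j+1}$, and by induction $t_*$.

We return to $G=(M-z)^{-1}$ and put $F_x^\circ=F_x-1/2q$, which is
traceless. We have shown that for $\eta\ge\eta_0$
\begin{equation}
\label{out}
\|G-m\|_{\max}\prec\delta,\qquad
\|e_xGe_y\|\prec1+\frac1{q\eta},\qquad
|\Tr GF_x^\circ G^\dg F_x^\circ|\prec w .
\end{equation}
For the last bound, expand $F_x^\circ$ and use Eq.~(\ref{loop}) with the
formulas for $\Tr\psi$ and $\Lambda_1$. The terms of order $1/qu$
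cancel.

The local law extends almost to the level spacing. With
$\tau=\kappa/12$ we claim
\begin{equation}
\label{law}
\|G-m\|_{\max}\prec N^{-\tau/4}\quad(\eta\ge N^{-1+\tau}),\qquad
\|\Phi(|G(E+i/N)|)\|\prec N^\tau .
\end{equation}
We use two operator inequalities: $\eta\im G$ increases with $\eta$,
and $|G|\lesssim1+\sum_j\im G(E+2^ji\eta)$, summed over $j\ge0$ with
$2^j\eta\le1$. The first claim holds for $\eta\ge1/q$. If it holds above
$\eta_1\le1/q$, then $\la y|\,|G|\,|y\ra\prec N^{\tau/10}$ for
$N^{-\tau/10}\eta_1\le\eta\le\eta_1$. Also
$\|K_x|G|K_x^\dg\|\prec1/q\eta$ by Eq.~(\ref{out}). By the Schwarz
inequality, Eq.~(\ref{static}) applies with $\xi\prec N^{\tau/10}$ and
$\zeta/w\prec N^{\tau/10}/N\eta$. Its last term is
$\prec N^{-\tau/4}$, and continuity in $\eta$ extends the claim to this
range. Finitely many steps prove the first claim. The second follows
from it, the two operator inequalities and Eq.~(\ref{max}).

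We turn to the eigenstates. Let $\lambda_i$ and $\phi_i$ be the
eigenvalues and eigenvectors of $M$, the latter real if $\beta=1$.
Define $\Theta_{ij}=\sqrt q\,(\Tr_k\phi_i\phi_j^\dg-\delta_{ij}/q)$.
Let $I'\subset(-2,2)$ be a compact interval with $I$ in its interior.
Then
\begin{equation}
\label{que}
\sum_{\lambda_i\in I',\ |\lambda_i-\lambda_j|\le\eta}\|\Theta_{ij}\|_2^2
\prec Nq\min(\eta,1)\qquad\text{for all }\eta\ge\eta_0 .
\end{equation}
To prove this, let $Z_l$ be the spin components of $\phi_i\phi_j^\dg$.
Equation~(\ref{ber}) gives
\[
\|\Theta_{ij}\|_2^2
=N\sum_{l=1}^r\frac{\omega_l(r)}{\omega_l(n)}\|Z_l\|_2^2
\le N\sum_{l=1}^{2r+1}\frac{\omega_l(2r+1)^2}{\omega_l(n)}\|Z_l\|_2^2
=4q^2\int|\la\phi_j,F_x^\circ\phi_i\ra|^2\dd x .
\]
As $\|F_x^\circ\|_2^2\lesssim w$, this settles $\eta\ge1$. For
$\eta\le1$, integrate the last bound of Eq.~(\ref{out}) against a fixed
smooth cutoff $\chi(E)\ge0$, supported in $(-2,2)$ and equal to one
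near $I'$. With $a_i=(\lambda_i-z)^{-1}$ we have
$\operatorname{Re}a_i\bar a_j=\operatorname{Re}a_ia_j+2\im a_i\im a_j$.
The integral $\int\chi a_ia_j\dd E$ is $O(1)$, being a divided
difference of the Cauchy transform of $\chi$. The integral
$\int\chi\im a_i\im a_j\dd E$ is positive, and is $\gtrsim1/\eta$ for
the pairs in Eq.~(\ref{que}). The sum of
$|\la\phi_j,F_x^\circ\phi_i\ra|^2$ over these pairs is thus
$\prec w\eta$, and Eq.~(\ref{que}) follows.

We now compare $H$ with $M_s=\sqrt{1-s}\,H+\sqrt s\,W$ for
$s\le s_*=N^{-1+2\tau}$. Equations~(\ref{law}) and~(\ref{que}) hold for
$M_s$ by rescaling. Let $H'$ and $W'$ be independent copies of $H$ and
$W$, written in the eigenbasis of $M_s$. For vectors in
$\cH_k\otimes\cH_r$ one has
$\Tr(\Tr_rab^\dg\,\Tr_rcd^\dg)=\Tr(\Tr_kad^\dg\,\Tr_kcb^\dg)$, whence
\begin{equation}
\label{diff}
\E'(H'_{ii}H'_{jj}-W'_{ii}W'_{jj})=\frac{1+\iota}N\|\Theta_{ij}\|_2^2,
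\qquad
\E'(|H'_{ij}|^2-|W'_{ij}|^2)
=\frac{\Tr\Theta_{ii}\Theta_{jj}+\iota\Tr\Theta_{ij}^2}N .
\end{equation}
For a $C^2$ function $\varphi$, Gaussian interpolation gives
$\partial_s\E\varphi(X(M_s))
=\frac12\E\,\E'(\partial_{W'}^2-\partial_{H'}^2)\varphi(X(M_s))$. The
first two derivatives of $\Tr h_E$ in a direction $Z$ are
$\sum_ih_E'(\lambda_i)Z_{ii}$ and $\sum_{ij}c_{ij}|Z_{ij}|^2$, where
$c_{ij}$ is the divided difference of $h_E'$ at $\lambda_i,\lambda_j$.
We have
\[
\int_I|h_E'(\lambda_i)|\,\dd E\lesssim1,\qquad
\int_I\bigl(|h_E'(\lambda_i)h_E'(\lambda_j)|+|c_{ij}|\bigr)\dd E
\lesssim\min\bigl(N,|\lambda_i-\lambda_j|^{-1}\bigr),
\]
and each integral vanishes unless one of its eigenvalues lies in $I'$.
Summing Eq.~(\ref{que}) over dyadic $\eta$ shows that the terms with
$\|\Theta_{ij}\|_2^2$ or $\Tr\Theta_{ij}^2$ total
$\prec N^{1-\kappa}+q$, apart from factors $\varphi'$ and $\varphi''$.

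In the remaining term,
$N^{-1}\sum_{ij}c_{ij}\Tr\Theta_{ii}\Theta_{jj}$, one eigenvalue, say
$\lambda_i$, is within $O(1/N)$ of $E$. Then
$|c_{ij}|\lesssim N/(|\lambda_j-E|+1/N)$. By Eq.~(\ref{law}), the sum
over any set of $j$ obeys
\[
\Bigl\|\sum_jc_{ij}\Theta_{jj}\Bigr\|_2\le
N\Bigl\|\Phi\Bigl(\sum_j|c_{ij}|\phi_j\phi_j^\dg\Bigr)\Bigr\|
\prec N^{2+\tau}.
\]
After integration over $E$ this term is
$\prec N^\tau\sum_{\lambda_i\in I'}\|\Theta_{ii}\|_2
\prec N^{1+\tau-\kappa/2}$. Since
$s_*N^{1+\tau-\kappa/2}=N^{-\kappa/4}$, we obtain, for every $p$ and
large $N$,
\begin{equation}
\label{comp}
\sup_{s\le s_*}\E\varphi(X(M_s))\le\E\varphi(X(M_{s_*}))
+N^{-\kappa/5}\sup_{s\le s_*}\E\,(|\varphi'|+|\varphi''|)(X(M_s))
+N^{-p}.
\end{equation}

At $s=s_*$ we use the theorem of Landon, Sosoe and Yau~\cite{LSY}. Take
a deterministic matrix of polynomially bounded norm. Suppose that the
imaginary part of its Stieltjes transform lies between two positive
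constants for $|\operatorname{Re}z-E|\le N^{-c}$ and
$\eta_*\le\eta\le10$, where $\eta_*\ge N^{-1+c}$ and $c>0$. Add
$\sqrt sW$, with $N^c\eta_*\le s\le N^{-3c}$. Then all correlation
functions at $E$, unfolded by the free convolution density, converge
weakly to those of the Gaussian ensemble.

By Eq.~(\ref{law}) the hypothesis holds w.o.p.\ for $\sqrt{1-s_*}\,H$,
with $c=\tau$ and $\eta_*=N^{-1+\tau}$. Rouch\'e's theorem, applied to
the equation that defines the free convolution, shows that its density
is $\rho_{\rm sc}(E)+o(1)$. The limiting process is determined by its
correlation functions. Hence the average of $X(M_{s_*})$ over $W$ is
$X_\beta+o(1)$ w.o.p. The gradient of $X$ has $\|\cdot\|_2^2\lesssim N$,
so $X(M_{s_*})$ has Lipschitz constant $O(\sqrt{s_*})$ in the standard
Gaussian variables of $W$. By Gaussian concentration,
$|X(M_{s_*})-X_\beta|\le a/2$ w.o.p. Finally apply Eq.~(\ref{comp}) to
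$\varphi_j(X)=(|X-X_\beta|-a/2)_+^{2j}$ for $j\ge2$. On $[0,1]$ we have
$|\varphi_j'|+|\varphi_j''|\lesssim\varphi_{j-1}$, so induction gives
$\E\varphi_j(X(H))\lesssim N^{-(j-1)\kappa/5}$. Markov's inequality
with large $j$ proves Eq.~(\ref{main}).

This completes the proof of our result. The bound~(\ref{main}) is
summable over all admissible pairs $(n,k)$. Apply the Borel--Cantelli
lemma to a countable family of functions $f$ that determines
convergence. With probability one, the unfolded spectrum seen from a
uniformly random energy in $I$ then converges in law to the GOE or GUE
bulk process. No independence between different pairs is needed. We may
therefore draw one Hamiltonian~(\ref{ham}) for each $k$, and the
convergence holds simultaneously in all its sectors
$k<n\le k+k^{1-\epsilon}$.

A qualitative picture explains why the range is so wide. The reduced
phase space is a sphere, divided into about $q$ cells of $w$ states
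each. The interaction couples neighboring cells, and $\Gamma$ generates
the resulting diffusion. In two dimensions the resistance of such a
network grows only logarithmically with its size, which is the content
of Eq.~(\ref{res}). Any power $w\ge N^\epsilon/2$ outweighs this
logarithm. The eigenstates then spread evenly over the cells. In precise
terms, Eq.~(\ref{que}) at $\eta=\eta_0$ shows that, for all but a
vanishing fraction of the bulk eigenstates, the reduced density matrix
of $n-k$ bosons is within $o(1)$ of $1/q$ in trace norm. When $k/n$
stays below a constant smaller than one, $w$ is bounded and our proof
does not apply. This is the regime in which Ref.~\cite{HB} found
doublets; we have not located the transition.

In summary, the two--level boson ensembles have Wigner--Dyson statistics
with probability one whenever $n-k\le n^{1-\epsilon}$, in both symmetry
classes. Their classical Hamiltonians are integrable in the same sense
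as in Ref.~\cite{BLS}, and as there the rank grows in the limit. The
coexistence of integrability and random matrix fluctuations in this
model therefore does not depend on the identity with the Gaussian
ensembles at $k=n$.

\end{document}
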